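\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,times}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Vfam}{\mathcal{V}}
\newcommand{\Ffam}{\mathcal{F}}
\newcommand{\Rfam}{\mathcal{R}}
\newcommand{\Cfam}{\mathcal{C}}
\newcommand{\Sfam}{\mathcal{S}}
\newcommand{\Dfam}{\mathcal{D}}
\newcommand{\LP}{\textup{\texttt{BlockLP}}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Tight rounding for prize-collecting biset covering\\ and network activation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In network activation problems one pays for node weights, and an edge can be used once the weights of its two ends are large enough. A basic problem of this type is to cover an uncrossable biset family, with penalties for unsatisfied demand pairs. For $d$ pairs and boundaries of at most $\gamma\geq 1$ nodes, Fukunaga gave an $O(\gamma\log(\gamma d))$-approximation. We give a deterministic algorithm with factor $O(\min\{d,\ \log d+\gamma/\log(2+\gamma/\log d)\})$, and show that this is the order of the integrality gap of our relaxation for all $\gamma$ and $d$. No polynomial-time algorithm has factor $\gamma^{1-\zeta}\,\mathrm{polylog}(d)$ for a fixed $\zeta>0$ unless NP has randomized quasi-polynomial algorithms. Our method also improves the factor for prize-collecting network activation with element-connectivity requirements at most $k$ from $O(k^2\log|V|)$ to $O(k\log|V|)$, and saves a factor of $k$ for node-connectivity.
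\end{abstract}

\section{Introduction}

\subsection{Problem}

Let $G=(V,E)$ be a simple undirected graph, and let $W$ be an explicitly listed set of non-negative numbers containing $0$. Every edge $uv$ comes with a monotone predicate $\psi^{uv}$ on $W\times W$. Node weights $w\colon V\to W$ \emph{activate} the edge when $\psi^{uv}(w(u),w(v))$ is true, and $E_w$ is the set of activated edges. For a function $f$ and a set $S$, we write $f(S)=\sum_{s\in S}f(s)$.

An instance of the \emph{prize-collecting network activation problem} (PCNAP) has demand pairs $\{s_i,t_i\}$, $i\in[d]$, with requirements $r_i\le k$ and penalties $\pi_i\geq 0$. The nodes of the pairs are the \emph{terminals}. Pair $i$ is satisfied if its connectivity in $(V,E_w)$ is at least $r_i$. The goal is to minimize $w(V)$ plus the penalties of the unsatisfied pairs. For \emph{node-connectivity} we count internally disjoint paths. For \emph{element-connectivity} we count paths that share no edge and no non-terminal node. An instance is \emph{rooted} if all pairs have a node in common.

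Raising connectivity by one leads to an abstract covering problem. A \emph{biset} $\hat X=(X,X^+)$ consists of an inner part $X$ and an outer part $X^+$ with $X\subseteq X^+\subseteq V$. Its \emph{boundary} is $\Gamma(\hat X)=X^+\setminus X$. An edge \emph{covers} $\hat X$, and a pair is \emph{separated} by $\hat X$, if one of its nodes is in $X$ and the other is outside $X^+$. Intersection, union and inclusion of bisets are componentwise, and $\hat X\setminus\hat Y=(X\setminus Y^+,X^+\setminus Y)$. A family is \emph{uncrossable} if, with any two members $\hat X,\hat Y$, it contains both $\hat X\cap\hat Y$ and $\hat X\cup\hat Y$, or both $\hat X\setminus\hat Y$ and $\hat Y\setminus\hat X$.

In the \emph{prize-collecting biset covering problem}, a biset family $\Vfam$ replaces the requirements. Let $\Vfam_i$ consist of the members that separate pair $i$. The pair is satisfied if every member of $\Vfam_i$ is covered by an edge of $E_w$. As in~\cite{Fukunaga}, we assume that $\bigcup_{i\in D}\Vfam_i$ is uncrossable for every $D\subseteq[d]$. We let $\gamma$ be the largest size of a boundary in $\Vfam$, and put $\gamma'=\max\{\gamma,1\}$. Throughout, $2\le d\le |V|^2$, and $\log$ has base two.

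\subsection{Related work}

Panigrahi~\cite{Panigrahi} introduced network activation as a model for wireless networks. It generalizes node-weighted network design, where the standard tool is the greedy spider algorithm of Klein and Ravi~\cite{KleinRavi}. Nutov extended spiders to uncrossable biset families~\cite{Nutov12} and applied them to activation problems~\cite{Nutov13}. He stated a logarithmic factor for covering such families. From it he derived the factors $O(k\log|V|)$, $O(k^2\log|V|)$ and $O(k^4\log^2|V|)$ for element-connectivity, rooted node-connectivity and general node-connectivity, respectively.

Fukunaga~\cite{Fukunaga} showed that this analysis fails when the head of a spider lies in the boundaries of many bisets. For node-weighted connectivity problems the stated factors remain valid~\cite{Vakilian,Erratum}, and prize-collecting versions are studied in~\cite{CEV,Vakilian}. That repair relies on boundary nodes having been paid for in full, which need not hold for activation costs. With a lifted linear programming (LP) relaxation and a new potential function, Fukunaga proved the factor $O(\gamma'\log(\gamma'd))$ for prize-collecting biset covering. The resulting factors for the PCNAP are $k$ times those stated by Nutov. We know of no later improvement of these bounds, even without penalties.

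\subsection{Our results}

Define
\[
 \rho(\gamma,d)=\min\left\{d,\ \log d+\frac{\gamma}{\log(2+\gamma/\log d)}\right\}.
\]
Our main result is a deterministic $O(\rho(\gamma,d))$-approximation algorithm for prize-collecting biset covering (Theorem~\ref{thm.main}). The factor is always $O(\gamma+\log d)$, and it is $o(\gamma)$ when $\gamma/\log d\to\infty$.

Two lower bounds accompany it. First, our relaxation has integrality gap $\Theta(\rho(\gamma,d))$ for all $\gamma$ and $d$, and no inequalities valid for single demand pairs can reduce the gap (Theorem~\ref{thm.gap}). Second, a factor $\gamma^{1-\zeta}\,\mathrm{polylog}(d)$ would imply $\mathrm{NP}\subseteq\mathrm{BPTIME}(n^{O(\log\log n)})$ (Theorem~\ref{thm.hard}). Unless this inclusion holds, the logarithmic factor stated in~\cite{Nutov12} for arbitrary uncrossable families cannot be obtained by any polynomial-time algorithm.

The three connectivity bounds derived from that statement are nevertheless true. We prove them, with penalties, by randomized algorithms (Theorem~\ref{thm.pcnap}). Table~\ref{table} compares the factors.

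\begin{table}[ht]
\centering
\caption{Approximation factors for prize-collecting activation problems}
\label{table}
\begin{tabular}{lll}
\toprule
 & Fukunaga~\cite{Fukunaga} & this paper\\
\midrule
biset covering & $O(\gamma'\log(\gamma'd))$ & $O(\rho(\gamma,d))$\\
element-connectivity & $O(k^2\log|V|)$ & $O(k\log|V|)$\\
rooted node-connectivity & $O(k^3\log|V|)$ & $O(k^2\log|V|)$\\
node-connectivity & $O(k^5\log^2|V|)$ & $O(k^4\log^2|V|)$\\
\bottomrule
\end{tabular}
\end{table}

Our algorithms do not compute spiders. They discard pairs by the threshold rule of Bienstock et al.~\cite{BGSW} and sample node weights from the LP solution. Each edge is then charged the weight still needed to activate it, and the solution is completed as in an edge-cost problem, by growing dual moats in the manner of~\cite{WGMV}. Sampling followed by augmentation is a familiar plan in network design; see~\cite{GKPR}. Our contribution is the proof that a single sample makes every later augmentation cheap. It has two parts.

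\subsubsection*{Boundaries in a ring}
The bisets separating an ordered pair form a ring, and their boundary nodes can be arranged in $\gamma$ chains. From the chains we select $\gamma$ fixed nodes that carry almost all the relevant LP mass of every boundary whose inner part is light. These nodes are known before sampling. If their total mass is at most $L$, then a $2^{-O(L)}$ fraction of the LP flow passes them using sampled weights only. This trade-off gives the logarithm in the denominator of $\rho$.

\subsubsection*{A local bound on moats}
We show that a wide moat must enclose a proportional amount of LP cost or of sampled weight. Otherwise the LP flow leaves the moat through expensive weights outside it, and the sample turns some of that flow into cheap edges crossing the moat. The proof needs only a union bound over triples of rings. It therefore applies to all moats at once, including those that depend on the sample, and all $k$ augmentation phases can share one sample.

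\subsection{Roadmap}
Section~\ref{sec.pre} describes both problems by systems of rings, and Section~\ref{sec.lp} gives the relaxation. Section~\ref{sec.pd} treats edge costs. Section~\ref{sec.sample} proves the sampling theorem, which Section~\ref{sec.alg} turns into algorithms. Section~\ref{sec.lower} contains the lower bounds, and Section~\ref{sec.conclusion} lists what remains open.

\section{Preliminaries}\label{sec.pre}

We delete edges that no weights activate. For an edge set $J$, let $\delta_J(\hat X)$ be the set of edges of $J$ covering $\hat X$. For a family $\Ffam$, let $\Ffam_J=\{\hat X\in\Ffam:\delta_J(\hat X)=\emptyset\}$. A \emph{min-core} is a minimal member of a family. Bisets $\hat X,\hat Y$ are \emph{strongly disjoint} if $X\cap Y^+=X^+\cap Y=\emptyset$. A \emph{ring} is a nonempty family closed under intersection and union. We use the following standard facts.

\begin{lemma}[\cite{Nutov12}; see also {\cite[Section 2.2]{Fukunaga}}]\label{lem.basic}
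Let $\Ffam$ be uncrossable. Its min-cores are pairwise strongly disjoint, and the members that include a given min-core and no other form a ring. For every edge set $J$, the family $\Ffam_J$ is uncrossable, and $\Rfam_J$ is empty or a ring whenever $\Rfam$ is a ring.
\end{lemma}

\subsection{Ring systems}

A \emph{ring system} is a list of rings $\Rfam_a$, each with a set $C_a\subseteq E$ of \emph{excluded} edges. We write $\hat X_a$ and $\hat M_a$ for the least and the greatest member of $\Rfam_a$. For $v\in M_a^+$, we write $\hat X_a(v)$ for the least member with $v$ in its outer part. The system is \emph{compatible} if, for all $\hat X\in\Rfam_a$ and $\hat Z\in\Rfam_g$,
\begin{equation}\label{eq.compatible}
 \hat X\subseteq\hat M_g\ \text{ and }\ \hat X_a\subseteq\hat Z
 \quad\Longrightarrow\quad \hat X\cap\hat Z\in\Rfam_a .
\end{equation}
Every sublist of a compatible system is compatible. We use two systems. In both, $(s,t)$ ranges over the two orderings of each pair $i$, and the rings so obtained are said to belong to $i$.
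\begin{itemize}
\item The \emph{covering system} of a biset covering instance consists of the nonempty families $\{\hat X\in\Vfam: s\in X,\ t\notin X^+\}$. No edges are excluded.
\item The \emph{cut system} of a PCNAP instance has a ring for all $\Gamma\subseteq V\setminus\{s,t\}$ and $C\subseteq E$ with $|\Gamma|+|C|<r_i$. For element-connectivity, $\Gamma$ must contain no terminal. The ring is $\{\hat X: s\in X,\ t\notin X^+,\ \Gamma(\hat X)=\Gamma\}$, and its excluded set is $C$.
\end{itemize}
In either case, if $w$ satisfies pair $i$, then $E_w\setminus C_a$ covers $\Rfam_a$ for every ring $a$ belonging to $i$.

\begin{lemma}\label{lem.systems}
The covering system and the cut system are compatible ring systems.
\end{lemma}
\begin{proof}
In the covering system, let $a$ come from the ordering $(s,t)$ of pair $i$, and $g$ from the ordering $(s',t')$ of pair $i'$. Suppose that $\hat X\in\Rfam_a$ and $\hat Z\in\Rfam_g$ satisfy $s\in Z$ and $t'\notin X^+$. Then $X\setminus Z^+$ contains none of $s,t,s',t'$, so $\hat X\setminus\hat Z\notin\Vfam_i\cup\Vfam_{i'}$. Uncrossability gives $\hat X\cap\hat Z,\hat X\cup\hat Z\in\Vfam$. With $a=g$ this shows that $\Rfam_a$ is a ring. For general $a,g$ it gives~\eqref{eq.compatible}.

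In the cut system, the families are clearly rings. Let $\Gamma_a,\Gamma_g$ be the boundaries of two of them. The assumptions of~\eqref{eq.compatible} give $X\cap\Gamma_g=\emptyset$, $\Gamma_a\subseteq Z^+$ and $s\in Z$. Hence $X^+\cap Z^+=(X\cap Z)\cup\Gamma_a$, and $\hat X\cap\hat Z\in\Rfam_a$.
\end{proof}

Since $\Vfam$ may be exponentially large, we access it through its rings, as is done in~\cite[Section 3]{Fukunaga}. We assume that $\hat X_a$, $\hat M_a$ and $\hat X_a(v)$ can be computed in polynomial time. For families of minimum cuts this is a maximum flow computation.

This access also yields the least member of $\Rfam_a$ not covered by an edge set $J$. Start from $\hat X_a$. While an edge of $J$ covers the current biset and has outside end $v$, take the union with $\hat X_a(v)$; if $v\notin M_a^+$, there is no such member. The min-cores of $(\bigcup_{i\in D}\Vfam_i)_J$ are the minimal bisets among those obtained for the rings belonging to $D$.

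\subsection{Boundaries in a ring}

\begin{lemma}\label{lem.chains}
Let $\Rfam_b$ be a ring whose boundaries have size at most $\gamma$. Let $m\colon V\to\mathbb{R}_{\geq0}$ and $\beta>0$. One can compute sets $K_b,K'_b\subseteq V$ with $|K_b|\le\gamma$ and $m(K'_b)\le\beta$ such that
\[
 |\Gamma(\hat B)\setminus(K_b\cup K'_b)|\le \gamma\, m(B)/\beta\qquad\text{for every }\hat B\in\Rfam_b .
\]
\end{lemma}
\begin{proof}
For $\gamma=0$ take empty sets. Otherwise consider the nodes lying in the boundary of some member. These are the nodes $v\in M_b^+$ with $v\notin X_b(v)$. Put $u\prec v$ if $u\in X_b(v)$. This relation is irreflexive. It is transitive because $u\prec v$ implies $\hat X_b(u)\subseteq\hat X_b(v)$. An antichain $A$ lies in the boundary of $\bigcup_{v\in A}\hat X_b(v)$, so $|A|\le\gamma$. By Dilworth's theorem the nodes can be partitioned into at most $\gamma$ chains, and bipartite matching finds such a partition.

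From each chain, put the longest initial segment of $m$-value at most $\beta/\gamma$ into $K'_b$, and put the next node, if any, into $K_b$. The boundary of $\hat B$ is an antichain, so it meets each chain at most once. If it meets a chain outside $K_b\cup K'_b$, then $B$ contains all earlier nodes of that chain, and their $m$-value exceeds $\beta/\gamma$. This happens for at most $\gamma m(B)/\beta$ chains.
\end{proof}

\section{LP relaxation}\label{sec.lp}

A \emph{switch} at node $v$ is a pair $\ell=(v,j)$ with $j\in W$. Its cost is $c(\ell)=j$, and $w$ \emph{supplies} it if $w(v)\geq j$. A \emph{link} consists of an oriented edge $uv$, a tail switch $(u,j)$ and a head switch $(v,j')$ such that $\psi^{uv}(j,j')$ is true. It \emph{leaves} $\hat X$ if $u\in X$ and $v\notin X^+$.

A set $Q$ of switches is a \emph{blocker} of ring $a$ if, for some $\hat X\in\Rfam_a$, it contains a switch of every link that leaves $\hat X$ and whose edge is not in $C_a$. Our relaxation $\LP$ is
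\begin{align*}
 &\text{minimize}&&\sum_{\ell}c(\ell)x(\ell)+\sum_{i\in[d]}\pi_i\,y(i)\\
 &\text{subject to}&&x(Q)+y(i)\geq1\quad\text{for $i\in[d]$ and every blocker $Q$ of a ring belonging to $i$},\\
 &&&x\geq 0,\ y\geq 0 .
\end{align*}
Given $w$, the indicator vectors of the switches $(v,w(v))$ and of the unsatisfied pairs form a feasible point of the same value. We write $\bar x(v)=\sum_{j}j\,x(v,j)$. A vector $x\geq0$ \emph{supports} ring $a$ if $x(Q)\geq1$ for all its blockers.

A \emph{route} of ring $a$ is a sequence of links $u_1v_1,\dots,u_nv_n$, with edges outside $C_a$, such that
\[
 u_1\in X_a,\qquad v_r\in M_a^+\ \text{and}\ u_{r+1}\in X_a(v_r)\ \text{for } r<n,\qquad v_n\notin M_a^+ .
\]
Let $\hat Z\in\Rfam_a$, and let $h$ be the first index with $v_h\notin Z^+$. Then
\begin{equation}\label{eq.prefix}
 \hat X_a(v_r)\subseteq\hat Z\ \text{ for } r<h,\qquad u_1,\dots,u_h\in Z .
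\end{equation}
In particular, every route leaves every member of its ring. The next lemma shows that $\LP$ asks for a separate flow in each ring. This is in the spirit of the lifted relaxation of~\cite{Fukunaga}, which has separate edge variables for each min-core.

\begin{lemma}\label{lem.flow}
For a given ring $a$ and $x\geq 0$, a blocker of minimum $x$-value can be found in polynomial time. If $x$ supports the ring, one can compute a probability distribution $\mu_a$ on polynomially many routes under which each switch $\ell$ occurs at most $2x(\ell)$ times in expectation.
\end{lemma}
\begin{proof}
Build a network with a source, a sink, and nodes $v^{\rm in},v^{\rm out}$ for $v\in V$. Add a tail copy and a head copy of each switch $\ell$, both of capacity $x(\ell)$. There are no other capacities. Join the source to $u^{\rm in}$ for $u\in X_a$. For each link $uv$ with edge outside $C_a$, add the path from $u^{\rm in}$ through the tail copy of its tail switch and the head copy of its head switch to $v^{\rm out}$. If $v\in M_a^+$, join $v^{\rm out}$ to $u^{\rm in}$ for all $u\in X_a(v)$. Otherwise join $v^{\rm out}$ to the sink. Source--sink paths give routes.

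By~\eqref{eq.prefix}, a blocker for $\hat X$ gives a cut of the same value: take tail copies for its switches at $X$ and head copies for the others. Conversely, delete a cut, and let $\hat X$ be the union of $\hat X_a$ and all $\hat X_a(v)$ with $v^{\rm out}$ reachable. For a link $uv$ leaving $\hat X$, the node $u^{\rm in}$ is reachable and $v^{\rm out}$ is not. So the switches of the cut form a blocker. The lemma follows from the max-flow min-cut theorem and a path decomposition of a unit flow.
\end{proof}

\section{Primal-dual algorithm for edge costs}\label{sec.pd}

For node weights $w$, let $c_w(\ell)=0$ if $w$ supplies $\ell$, and $c_w(\ell)=c(\ell)$ otherwise. Let $c_w(e)$ be the least value of $c_w(\ell)+c_w(\ell')$ over the links with edge $e$, where $\ell,\ell'$ are the two switches. Raising $w$ to supply these switches activates any edge set $J$ with total weight at most $w(V)+c_w(J)$.

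Let $F\subseteq E$. A \emph{moat} of \emph{width} $\tau$ for $(w,F)$ is a nondecreasing family of bisets $(\hat Z_\theta)_{0\le\theta\le\tau}$ such that, for each $e\in E\setminus F$, the set of times $\theta$ at which $e$ covers $\hat Z_\theta$ has length at most $c_w(e)$. Its \emph{interior} is the inner part $Z_\tau$. Restricting $\theta$ to $[0,\tau']$ gives a moat of any smaller width $\tau'$.

The following lemma is the usual dual growth~\cite{WGMV}, stopped when the number of min-cores first drops. We give the proof to have the exact form that we need.

\begin{lemma}\label{lem.step}
Let $\Ffam$ be an uncrossable family that is covered by $E\setminus F$ and has $q\geq 1$ min-cores. With polynomially many min-core computations, one can find $q$ moats for $(w,F)$ and a set $J\subseteq E\setminus F$ with the following properties. The moats consist of members of $\Ffam$, have disjoint interiors, and have a common width $\tau$. Moreover $c_w(J)\le4\tau$, and $\Ffam_J$ has fewer than $q$ min-cores.
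\end{lemma}
\begin{proof}
Let $\Cfam_i$ be the ring of members that include the $i$th min-core and no other. Call an edge set $H$ \emph{productive} if $\Ffam_H$ has fewer than $q$ min-cores. If $H$ is not productive, Lemma~\ref{lem.basic} shows that the min-cores of $\Ffam_H$ are strongly disjoint bisets $\hat Y_1(H),\dots,\hat Y_q(H)$, where $\hat Y_i(H)$ is the least member of $\Cfam_i$ not covered by $H$.

Start with $H=\emptyset$ and let time run. Each edge of $E\setminus F$ gains load at a rate equal to the number of bisets $\hat Y_i(H)$ that it covers. This rate is at most two. When an edge $e$ covering one of them has load $c_w(e)$, add it to $H$, unless this would make $H$ productive. In that case stop, and call the edge $e^*$ and the time $\tau$. The histories of the $q$ bisets are the required moats, and $c_w(e^*)\le2\tau$.

Suppose $e=uv$ is added, where $u\in Y_i(H)$ and $v\notin Y_i(H)^+$. Both ends then lie in $Y_i(H+e)^+$, so neither lies in the inner part of another moat. Hence $e$ has received load from moat $i$ only, and the other moats do not change. Let $\hat A$ be the least member of $\Cfam_i$ with $v\in A^+$. The biset $\hat Y_i(H)\cup\hat A$ is included in $\hat Y_i(H+e)$. Its outer part contains both ends of all edges added for moat $i$, and its inner part contains no end of the other added edges. So it is uncovered, and it equals $\hat Y_i(H+e)$.

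From now on let $H$ be the final set. For a node $z$ in the inner (respectively, outer) part of $\hat Y_i(H)$, take the edge $uv$ whose addition put $z$ there. Then take the edge whose addition put $u$ into the inner part, and continue back to the initial min-core. These edges received their loads in disjoint time intervals, so they form a set $P_i(z)$ of cost at most $\tau$. By the previous paragraph and induction, every member of $\Cfam_i$ not covered by $P_i(z)$ has $z$ in its inner (respectively, outer) part.

Let $e^*=uv$, with $u\in Y_1(H)$ say, and put $J_0=P_1(u)+e^*$. If $J_0$ is productive, return it. Otherwise $\hat Y=\hat Y_1(J_0)$ has both ends of $e^*$ in its outer part. If $\hat Y$ were strongly disjoint from all $\hat Y_i(H)$ with $i\geq2$, then
$\hat Y\cup\hat Y_1(H),\hat Y_2(H),\dots,\hat Y_q(H)$
would be strongly disjoint members of $\Ffam$. Each edge of $H+e^*$ lies within the outer part of one of them, so it would cover none of them. This is impossible because $H+e^*$ is productive.

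Hence, for some $i\geq 2$, a node $z$ lies in the inner part of one of $\hat Y,\hat Y_i(H)$ and in the outer part of the other. Let $J=J_0\cup P_i(z)$, with the corresponding version of $P_i(z)$. This set is productive, since otherwise $\hat Y_1(J)$ and $\hat Y_i(J)$ would not be strongly disjoint. Its cost is at most $4\tau$.
\end{proof}

\section{Sampling node weights}\label{sec.sample}

Fix a ring system. A moat for $(w,F)$ is \emph{admissible} if each of its bisets $\hat Z$ lies in some ring $\Rfam_a$ with $C_a=\delta_F(\hat Z)$. We call such an $a$ a ring \emph{of} $\hat Z$.

\begin{theorem}\label{thm.sample}
Consider a compatible system of at most $N$ rings with boundaries of size at most $\gamma$. Let $x$ support all its rings, let $T>0$ satisfy $\bar x(V)\le T$, and let $L$ be a positive integer. From $x,\gamma,N,d,L$ alone, one can sample weights $w$ such that both of the following hold with probability at least $1/2$.
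\begin{enumerate}
\item[\rm(i)] $w(V)=O\bigl(\gamma/L+2^{7L}\log(dN)\bigr)\cdot T$.
\item[\rm(ii)] For every $F\subseteq E$ and $q\in[2d]$, if $q$ admissible moats for $(w,F)$ have disjoint interiors and a common width, then this width is $O(2^{10L})\cdot T/q$.
\end{enumerate}
If the rings are listed, such weights can also be computed deterministically, in time polynomial in $N$, $L$ and the input size.
\end{theorem}

\subsection{The sample}

With a sufficiently large absolute constant $c_0$, set
\[
 \eps=\frac{8^{-L}}2,\qquad \beta=\frac{\eps}{80},\qquad \kappa=\frac{\beta}{32L},\qquad \eta=\frac{\kappa\beta^2}{L},\qquad
 \alpha=\left\lceil\frac{\gamma}{L}+\frac{c_0L\log(dN)}{\eps^2}\right\rceil .
\]
Then $\gamma\le L\alpha$ and $1/\eta=O(2^{10L})$. Put $p(v,0)=1$, and $p(v,j)=\min\{1,\alpha\sum_{j'\geq j}x(v,j')\}$ for $j>0$. Draw weights $w_1$, independently at each node, so that every switch $\ell$ is supplied with probability $p(\ell)$. Let $w_2$ be an independent copy, and let $w=\max\{w_1,w_2\}$. Summing tail probabilities gives $\Ex[w_1(v)]\le\alpha\bar x(v)$.

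A switch with $p(\ell)=1$ is always supplied. We call the other switches \emph{unsure}. The unsure switches at one node have total $x$-value less than $1/\alpha$. For an unsure switch $(v,j)$, we have $\Pr[w_2(v)=j]=\alpha x(v,j)$.

We now define, for a fixed $\tau>0$, the events that the sample should satisfy. An unsure switch is \emph{costly} if its cost is at least $\kappa\tau$, and \emph{cheap} otherwise. Let $m(v)$ be the total $x$-value of the costly switches at $v$, so $m(v)<1/\alpha$. Node $v$ is \emph{hit} if $w_2$ supplies a costly switch at $v$. This has probability $\alpha m(v)$. For each ring $b$, take $K_b,K'_b$ from Lemma~\ref{lem.chains} with these $m$ and $\beta$. For each ring $a$, take $\mu_a$ from Lemma~\ref{lem.flow}.

A route is \emph{$b$-open} if $w_1$ supplies all its switches at nodes of $K_b$. The first event is
\begin{itemize}
\item[(A)] For all $a,b$, the $b$-open routes have $\mu_a$-measure at least $\eps$.
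\end{itemize}
When (A) holds, let $\mu_{ab}$ be the restriction of $\mu_a$ to the $b$-open routes, scaled down to total measure $\eps$.

Call a switch \emph{$b$-essential} if it is costly and its node is outside $K_b$. List the switches of a route in order, with repetitions, putting the tail before the head in each link. Suppose that the list has a $b$-essential switch, that the first one is a head, and that the entries before it have total $c_{w_1}$-cost at most $\tau/32$. We then call this switch the \emph{hub} of the route, and the prefix ending with it the \emph{leg}. Other routes have no leg. Define
\[
 \nu_{ab}(P)=\begin{cases}
 \dfrac{\mu_{ab}(P)}{\alpha\,x(v,j)}&\text{if $P$ has a leg with hub $(v,j)$ and $w_2(v)=j$},\\[2mm]
 0&\text{otherwise.}
 \end{cases}
\]
If $\nu_{ab}(P)>0$, the hub is supplied, so the edges of the leg have total $c_w$-cost at most $\tau/32$.

For a third ring $g$, let $\Sfam_{abg}$ be the set of routes of $a$ that have a leg $u_1v_1,\dots,u_hv_h$ with no edge in $C_g$ and with $\hat X_a(v_r)\subseteq\hat M_g$ for all $r<h$. This set does not depend on $w_2$. The remaining events are
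\begin{itemize}
\item[(B)] For all $b$, at most $2\beta\alpha$ nodes of $K'_b$ are hit.
\item[(C)] For all $a,b,g$, the total measure of $\nu_{ab}$ is at most $2\eps$, and $\nu_{ab}(\Sfam_{abg})\geq\mu_{ab}(\Sfam_{abg})-\eps/4$.
\end{itemize}

\begin{lemma}\label{lem.events}
Fix at most $2d$ values of $\tau$. With probability at least $1/2$, we have $w(V)\le16\alpha T$ and events {\rm(A)}, {\rm(B)}, {\rm(C)} hold for all these values. If the rings are listed, such $w_1,w_2$ can be found deterministically in polynomial time.
\end{lemma}
\begin{proof}
Let $Y$ be the $\mu_a$-measure of the $b$-open routes. A route is $b$-open with probability at least the product of $p(\ell)$ over its switches at $K_b$. For the unsure switches at a node $v$, the intervals $(p(\ell)-\alpha x(\ell),p(\ell)]$ are disjoint subsets of $[0,1]$. Summing over the switches at $v$ with $x(\ell)>0$, we get
\[
 \sum_{\ell}x(\ell)\ln\frac1{p(\ell)}\le\frac1\alpha\int_0^1\ln\frac1z\,dz=\frac1\alpha .
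\]
Lemma~\ref{lem.flow} and Jensen's inequality now give $\Ex[Y]\geq e^{-2\gamma/\alpha}\geq e^{-2L}\geq2\eps$. The variable $Y$ depends on at most $\gamma$ values of $w_1$, and changing one of them changes $Y$ by at most $2/\alpha$. By the bounded differences inequality~\cite{McDiarmid} and $\gamma\le L\alpha$,
\[
 \Pr[Y<\eps]\le\exp\bigl(-\eps^2\alpha/(2L)\bigr).
\]

Fix $w_1$ satisfying (A). The number of hit nodes in $K'_b$ is a sum of independent indicators with mean at most $\beta\alpha$. For any fixed set $\Sfam$ of routes with legs, group the terms of $\nu_{ab}(\Sfam)$ by the node of the hub. The groups are independent. Each lies in $[0,2/\alpha]$, because the routes with hub $\ell$ have $\mu_{ab}$-measure at most $2x(\ell)$. The mean of the sum is $\mu_{ab}(\Sfam)\le\eps$. By Chernoff bounds, each inequality in (B) and (C) fails with probability $e^{-\Omega(\eps\alpha)}$.

There are $O(dN^3)$ inequalities in all, so for large $c_0$ their total failure probability is at most $1/4$. By Markov's inequality, each of $w_1(V)$ and $w_2(V)$ exceeds $8\alpha T$ with probability at most $1/8$.

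For the deterministic version we use pessimistic estimators~\cite{Raghavan}, fixing first $w_1$ and then $w_2$, node by node. The estimator for $Y<\eps$ is
\[
 \exp\bigl(\xi(\eps-\Ex[Y\mid\text{fixed values}])+\xi^2n'/(2\alpha^2)\bigr),
\]
where $\xi=\eps\alpha/L$ and $n'$ is the number of unfixed nodes of $K_b$. It starts at most at $\exp(-\eps^2\alpha/(2L))$, is a supermartingale by Hoeffding's lemma, and is computable as the routes are listed. For (B) and (C) we use the exponential moments in the Chernoff bounds, which factor over the nodes. For the weights we use the conditional expectations of $w_1(V)/(8\alpha T)$ and $w_2(V)/(8\alpha T)$. In each stage the sum of the estimators starts below one and can be kept below one.
\end{proof}

\subsection{A local bound on moats}

Put $\lambda(v)=\bar x(v)+w(v)/\alpha$.

\begin{lemma}\label{lem.local}
Suppose that {\rm(A)}, {\rm(B)} and {\rm(C)} hold for $\tau$. Then, for every $F\subseteq E$, the interior $B$ of every admissible moat of width $\tau$ for $(w,F)$ satisfies $\lambda(B)>\eta\tau$.
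\end{lemma}
\begin{proof}
Let $(\hat Z_\theta)$ be the moat, let $\hat B=\hat Z_\tau$, and let $b$ be a ring of $\hat B$. Suppose that $\lambda(B)\le\eta\tau$.

\emph{Step 1: the switches at $B^+$.}
Costly switches cost at least $\kappa\tau$. Hence $m(B)\le\eta/\kappa=\beta^2/L$, and $B$ has at most $\alpha\eta/\kappa\le\beta\alpha$ hit nodes. By Lemma~\ref{lem.chains}, at most $\gamma\beta/L\le\beta\alpha$ nodes of $\Gamma(\hat B)$ lie outside $K_b\cup K'_b$. Each of them has $m$-value less than $1/\alpha$. Put $S=B^+\setminus K_b$. Together with $m(K'_b)\le\beta$ and (B), these bounds give
\begin{equation}\label{eq.S}
 m(S)\le3\beta,\qquad S\text{ has at most }4\beta\alpha\text{ hit nodes}.
\end{equation}
Counting $B$ and $\Gamma(\hat B)$ separately, we also have
\begin{equation}\label{eq.cheap}
 \sum_{\ell\text{ cheap, at }B^+}c(\ell)x(\ell)\le\eta\tau+\frac{\gamma}{\alpha}\,\kappa\tau\le2L\kappa\tau=\frac{\beta\tau}{16}.
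\end{equation}

\emph{Step 2: a reference biset.}
The \emph{entry times} of a node $v\in B^+$ are $\inf\{\theta:v\in Z_\theta^+\}$ and, if $v\in B$, also $\inf\{\theta:v\in Z_\theta\}$. A cheap switch $\ell$ at $v$ is \emph{critical} at time $\theta$ if $\theta$ is within $2c(\ell)$ of an entry time of $v$. These times have total length at most $8c(\ell)$. By~\eqref{eq.cheap}, the $x$-value of the critical switches has average at most $\beta$ over $(0,\tau/2)$. Fix $\sigma\in(0,\tau/2)$ that is not an entry time and at which this value is at most $\beta$. Let $a$ be a ring of $\hat Z_\sigma$.

Call a route in the support of $\mu_{ab}$ \emph{typical} if
\begin{itemize}
\item it has no costly switch at $S$;
\item it has no switch that is critical at time $\sigma$; and
\item its cheap switches at $B^+$, counted with repetitions, cost at most $\tau/32$.
\end{itemize}
By Lemma~\ref{lem.flow}, \eqref{eq.S} and~\eqref{eq.cheap}, the three conditions fail on sets of measure at most $6\beta$, $2\beta$ and $4\beta$. So the typical routes have $\mu_{ab}$-measure at least $\eps-12\beta$. A typical route is $b$-open. Therefore each of its switches at $B^+$ is supplied by $w_1$, or is cheap and not critical at time $\sigma$.

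\emph{Step 3: typical routes have legs.}
Let $u_hv_h$ be the first link of a typical route with $v_h\notin Z_\sigma^+$, and let $e$ be its edge. By~\eqref{eq.prefix}, $e$ covers $\hat Z_\sigma$, and all earlier links have both ends in $Z_\sigma^+$. Since $e\notin C_a=\delta_F(\hat Z_\sigma)$, we have $e\notin F$.

We claim that $v_h\notin B^+$. Otherwise let $\theta_1$ be the time when $u_h$ enters the inner part, and $\theta_2$ the time when $v_h$ enters the outer part. Then $\theta_1<\sigma<\theta_2$, and $e$ covers $\hat Z_\theta$ throughout $(\theta_1,\theta_2)$. So one switch $\ell$ of the link satisfies
\[
 0<\theta_2-\theta_1\le c_w(e)\le2c_w(\ell).
\]
This switch is at $B^+$ and is not supplied, so it is cheap. By the displayed inequality it is critical at time $\sigma$, a contradiction.

Thus $e$ covers $\hat Z_\theta$ throughout $[\sigma,\tau]$, and $c_w(e)\geq\tau/2$. The tail switch has $c_w$-cost less than $\kappa\tau$. The head switch therefore has $c_w$-cost greater than $\tau/2-\kappa\tau\geq\kappa\tau$. In particular $w_1$ does not supply it, so it is costly and its node is outside $K_b$. All earlier switches are at $B^+$. By typicality none of them is $b$-essential, and their total $c_{w_1}$-cost is at most $\tau/32$. Hence the prefix ending with $u_hv_h$ is the leg of the route.

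\emph{Step 4: sampled legs cross the moat.}
Fix $\theta\in[\tau/2,\tau]$, and let $g$ be a ring of $\hat Z_\theta$. Every typical route belongs to $\Sfam_{abg}$. Indeed, $\hat X_a(v_r)\subseteq\hat Z_\sigma\subseteq\hat Z_\theta\subseteq\hat M_g$ for $r<h$. The last edge of the leg is outside $F$, and its other edges lie within $Z_\theta^+$, so none is in $C_g=\delta_F(\hat Z_\theta)$. By (C),
\[
 \nu_{ab}(\Sfam_{abg})\geq\eps-12\beta-\eps/4 .
\]
If a route with positive $\nu_{ab}$-value has its hub at $B^+$, then the hub is at a hit node of $S$. By~\eqref{eq.S}, these routes have $\nu_{ab}$-measure at most $4\beta\alpha\cdot2/\alpha=8\beta$. So the routes of $\Sfam_{abg}$ with hub outside $B^+$ have $\nu_{ab}$-measure at least $3\eps/4-20\beta=\eps/2$.

Take the leg of such a route, which need not be typical. Let $r$ be the first index with $v_r\notin Z_\theta^+$; it exists because the hub is outside $B^+$. Note that $\hat X_a\subseteq\hat Z_\sigma\subseteq\hat Z_\theta$. If $r=1$, this gives $u_r\in Z_\theta$. If $r>1$, then $\hat X_a(v_{r-1})\subseteq\hat M_g$, so $\hat X_a(v_{r-1})\cap\hat Z_\theta\in\Rfam_a$ by~\eqref{eq.compatible}. This intersection has $v_{r-1}$ in its outer part. Minimality gives $\hat X_a(v_{r-1})\subseteq\hat Z_\theta$, and again $u_r\in Z_\theta$. Thus the edge $u_rv_r$ covers $\hat Z_\theta$. It is not in $C_g$, so it is not in $F$.

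We have shown that, for every $\theta\in[\tau/2,\tau]$, routes of $\nu_{ab}$-measure at least $\eps/2$ have a leg edge in $E\setminus F$ that covers $\hat Z_\theta$. Integrate over $\theta$ and use the definition of a moat and (C):
\[
 \frac\tau2\cdot\frac\eps2\le\sum_P\nu_{ab}(P)\sum_{e\text{ in the leg of }P}c_w(e)\le2\eps\cdot\frac{\tau}{32}.
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.sample}]
Apply Lemma~\ref{lem.events} to the values $\tau_q=17T/(\eta q)$, $q\in[2d]$. Then $w(V)\le16\alpha T$, which is (i), and $\lambda(V)\le17T$. If $q$ admissible moats with disjoint interiors had width at least $\tau_q$, we could shorten them to width $\tau_q$. Lemma~\ref{lem.local} would then give $\lambda(V)>q\eta\tau_q=17T$. This proves (ii).
\end{proof}

\section{Algorithm}\label{sec.alg}

We can now prove the main result.

\begin{theorem}\label{thm.main}
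Suppose that $\bigcup_{i\in D}\Vfam_i$ is uncrossable for every $D\subseteq[d]$ and that all boundaries have size at most $\gamma$. A deterministic polynomial-time algorithm finds a solution of the prize-collecting biset covering problem whose value is $O(\rho(\gamma,d))$ times the optimum of $\LP$.
\end{theorem}
\begin{proof}
The covering system has at most $2d$ rings, so Lemma~\ref{lem.flow} lets us solve $\LP$ by the ellipsoid method. Let $(x,y)$ be optimal, and put $D=\{i:y(i)<1/2\}$ and $T=2\bar x(V)$. The penalties outside $D$ total at most $2\sum_i\pi_iy(i)$. The vector $2x$ supports all rings belonging to $D$. We cover $\Ffam=\bigcup_{i\in D}\Vfam_i$ in two ways and keep the cheaper solution.

First, by Lemma~\ref{lem.flow}, each of these rings has a route whose switches cost at most $2T$. Supplying one such route for each ring covers $\Ffam$ with weight at most $4dT$. This also settles the case $T=0$.

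Second, apply the deterministic form of Theorem~\ref{thm.sample} to $2x$ and these rings, with
\[
 L=\left\lceil\tfrac1{11}\log(2+z)\right\rceil,\qquad z=\gamma/\log d .
\]
Then apply Lemma~\ref{lem.step} repeatedly, with $F=\emptyset$, to the part of $\Ffam$ that is still uncovered. All moats that arise are admissible. There are at most $2d$ min-cores, because their inner parts are disjoint and contain terminals. A step with $q$ min-cores costs $O(2^{10L})T/q$ and decreases $q$. So the total weight is
\[
 O\bigl(\gamma/L+2^{10L}\log d\bigr)\cdot T .
\]
Finally, $2^{10L}=O((2+z)^{10/11})=O(1+z/\log(2+z))$. The total weight is therefore $O(\log d+\gamma/\log(2+z))\cdot T$.
\end{proof}

Using Theorem~\ref{thm.main} in each augmentation phase of the PCNAP would pay for $k$ separate samples. The cut system lets us pay for one.

\begin{theorem}\label{thm.pcnap}
The following factors for the PCNAP are attained by randomized algorithms with polynomial expected running time:
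\begin{enumerate}
\item[\rm(i)] $O(k\log|V|)$ for element-connectivity;
\item[\rm(ii)] $O(k^2\log|V|)$ for rooted node-connectivity;
\item[\rm(iii)] $O(k^4\log^2|V|)$ for node-connectivity.
\end{enumerate}
\end{theorem}
\begin{proof}
Discard the pairs whose requirement fails in $G$ itself, since every solution pays for them. For a set $D$ of remaining pairs, we use three known reductions.
\begin{itemize}
\item For element-connectivity, suppose that the pairs $i\in D$ with $r_i\geq h$ are $(h-1)$-connected in $(V,F)$. Call $\hat X$ \emph{tight} if it separates such a pair, has no terminal in its boundary, and satisfies $|\Gamma(\hat X)|+|\delta_F(\hat X)|=h-1$. The tight bisets form an uncrossable family~\cite{FJW,Nutov12}. Covering it by edges outside $F$ makes these pairs $h$-connected. We do this for $h=1,\dots,k$.
\item For rooted node-connectivity, tight bisets may have terminals in their boundaries, and the root is kept outside their outer parts. Nutov~\cite{Nutov12} covers the tight bisets of one phase by successively covering $O(k)$ uncrossable subfamilies of them.
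\item For node-connectivity, Chuzhoy and Khanna~\cite{CK} sample $O(k^3\log|V|)$ subsets of the terminals. For each subset one meets the element-connectivity requirements of the pairs inside it, treating only its nodes as terminals. With high probability over the subsets, the union of any such solutions meets the node-connectivity requirements.
\end{itemize}
Thus it suffices to cover $M$ uncrossable families, where $M$ is $k$, $O(k^2)$ or $O(k^4\log|V|)$, respectively. Their min-cores, also after edges are added, are computed by maximum flows, and there are at most $2d$ of them. Each family comes with an edge set $F$ and must be covered by $E\setminus F$. Each of its members $\hat Z$ separates a pair $i\in D$ with $|\Gamma(\hat Z)|+|\delta_F(\hat Z)|<r_i$. So $\hat Z$ has a ring in the cut system that belongs to $D$, and we can name this ring.

The cut system has $N\le2d(|V|+|E|+1)^k$ rings, which is too many to list. We therefore generate constraints only when rounding fails, following~\cite{CFLP}. Scale the weights and penalties to integers, and return $w=0$ if it has value zero. For $T=1,2,4,\dots$, run the ellipsoid method on the feasible points of $\LP$ that lie in the unit cube and have value at most $T$.

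For a query point $(x,y)$ in the cube with value at most $T$, put $D=\{i:y(i)<1/2\}$ and perform the following trial. Sample $w$ from $2x$ as in Theorem~\ref{thm.sample}, with $L=1$ and $\gamma=k$. Cover the $M$ families by Lemma~\ref{lem.step}, always with the same $w$. If the result satisfies $D$ and has value at most
\begin{equation}\label{eq.target}
 c_1\,(k\log|V|+M\log d)\,T,
\end{equation}
where $c_1$ is a large constant, output it and halt. Otherwise use Lemma~\ref{lem.flow} to test whether $2x$ supports the rings of the polynomially many bisets in the moats that arose. An unsupported ring gives a blocker with $x(Q)<1/2$. Its inequality is violated, and we return it to the ellipsoid method. If all tested rings are supported, repeat the trial.

The rings supported by $2x$ form a compatible system that does not depend on the sample. Suppose that $w$ satisfies Theorem~\ref{thm.sample} for this system and that the subsets in case (iii) are good. This has constant probability. If moreover all tested rings are supported, then all moats that arose are admissible for this system. Hence $w(V)=O(k\log|V|)T$, each family costs $O(T\log d)$, and the penalties are at most $2T$. So~\eqref{eq.target} is met. It follows that each query takes $O(1)$ trials in expectation.

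Once $T$ is at least the optimal value, the polytope is nonempty, and the ellipsoid method cannot certify that it is empty. The algorithm therefore halts with $T$ at most twice the optimal value.
\end{proof}

\section{Lower bounds}\label{sec.lower}

Both lower bounds use one construction, which shows how much freedom shared boundary nodes give. Let $U$ be a set with weights $\omega\geq0$. For $i\in[d]$, let $H_i$ be a digraph on a subset of $U$ with designated sources and sinks. A set $S\subseteq U$ \emph{connects} $H_i$ if it contains all nodes of a source--sink path, which may be a single node.

Add a node $t$ and, for each $i$, a node $s_i$ and a private copy $u^i$ of every non-sink node $u$ of $H_i$. Add an edge $s_iv$ for every source $v$ of $H_i$, and an edge $u^iv$ for every arc $uv$ of $H_i$ whose tail is not a sink. Such an edge is activated exactly when $w(v)\geq\omega(v)$. The pairs are $\{s_i,t\}$, with prohibitive penalties. For each set $A$ of non-sink nodes of $H_i$, with set of copies $A^i$, put
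\[
 \hat X_{i,A}=\bigl(\{s_i\}\cup A^i,\ \{s_i\}\cup A^i\cup A\bigr)
\]
into $\Vfam$.

\begin{lemma}\label{lem.gadget}
Every union of the families $\Vfam_i$ is uncrossable, and $\gamma$ is the largest number of non-sink nodes in any $H_i$. Weights $w$ satisfy pair $i$ if and only if $S=\{u\in U:w(u)\geq\omega(u)\}$ connects $H_i$.
\end{lemma}
\begin{proof}
Each $\Vfam_i$ is a ring. Members of different rings are strongly disjoint, so their two differences are the bisets themselves. If $S$ contains a source--sink path, then its first node outside $A$ gives an activated edge covering $\hat X_{i,A}$. Otherwise let $A$ be the set of nodes reachable from the sources by paths inside $S$. Then $A$ contains no sink, and $\hat X_{i,A}$ is uncovered.
\end{proof}

\subsection{Integrality gap}

\begin{theorem}\label{thm.gap}
For all $\gamma\geq0$ and $d\geq2$, the largest integrality gap of $\LP$ on instances with at most $d$ pairs and boundaries of size at most $\gamma$ is $\Theta(\rho(\gamma,d))$. The lower bound persists if, for each pair, $x$ must dominate a convex combination of integral solutions satisfying that pair.
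\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{thm.main}. For the lower bound we may assume that $d$ is large. We take $\omega=1$, and each $H_i$ will consist of $h$ disjoint source--sink paths. Put $x(v,0)=1$ for all nodes, $x(u,1)=1/h$ for $u\in U$, and $y=0$. For each pair, $x$ dominates the average of the $h$ solutions given by its paths. So the LP value is at most $|U|/h$.

First let $h=\lfloor\frac12\log d\rfloor$ and $|U|=2h$. Let the $H_i$ be all $h$-subsets of $U$, viewed as one-node paths. Then $\gamma=0$, the LP value is at most $2$, and the optimum is $h+1$. This is the usual set cover gap of $\Omega(\log d)$.

Next put $z=\gamma/\log d$, $L=\lceil3\log(2+z)\rceil$ and $h=\min\{d,\lfloor\gamma/L\rfloor\}$. It remains to prove a gap of $\Omega(h)$, and we may assume $h\geq1$. Let $|U|=2hL$. Independently for each $i$, draw $hL$ nodes without replacement and split them into $h$ paths with $L$ nodes each.

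Fix $S$ with $|S|\le hL/8$. Given the earlier draws, each draw lies in $S$ with probability at most $1/8$. So $S$ fails to connect $H_i$ with probability $f\geq(1-8^{-L})^h$. We claim that $(1-f)^d<4^{-hL}$.
\begin{itemize}
\item If $\gamma\geq\log^2d$, then $z\geq\sqrt\gamma$ and $2^L>\gamma\geq h$. Hence $1-f\le h8^{-L}<4^{-L}$, and the claim follows from $d\geq h$.
\item If $\gamma<\log^2d$, we use $h8^{-L}\le z(2+z)^{-9}\log d\le2^{-8}\log d$. This gives $f\geq4^{-h8^{-L}}\geq d^{-1/2}$. Hence $(1-f)^d\le e^{-\sqrt d}<4^{-\log^2d}\le4^{-hL}$.
\end{itemize}
There are $4^{hL}$ subsets of $U$. So for some outcome the optimum exceeds $hL/8$, while the LP value is at most $2L$.
\end{proof}

\subsection{Hardness of approximation}

With $\gamma=0$, Lemma~\ref{lem.gadget} encodes set cover, so the term $\log d$ is needed unless $\mathrm{P}=\mathrm{NP}$. We now show that the exponent of $\gamma$ cannot be lowered, even at the price of any power of $\log d$.

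\begin{theorem}\label{thm.hard}
Let $0<\zeta<1$ and $C>0$ be constants. Unless $\mathrm{NP}\subseteq\mathrm{BPTIME}(n^{O(\log\log n)})$, the problem of Theorem~\ref{thm.main} has no polynomial-time $O((\gamma')^{1-\zeta}\log^Cd)$-approximation algorithm.
\end{theorem}

We use the following theorem of Minzer and Zheng~\cite{MZ}. For every arity $h\geq 2$, every $\beta>0$ and sufficiently large alphabet size $R$, it is NP-hard to distinguish $h$-ary constraint satisfaction instances of value at least $0.99$ (yes-instances) from those of value at most $R^{-(h-1-\beta)}$ (no-instances). Here the value is the largest fraction of constraints satisfied by one assignment. We amplify the gap by composing monotone formulas, an idea used for minimum monotone satisfying assignments in~\cite{ABMP}. The symbols in the proof are local to it.

\begin{proof}
Put $\beta=\zeta/12$ and $h=\lceil3/\beta\rceil$. Let $R$ be a sufficiently large constant, and put $\Delta=R^{1-2\beta}$.

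\emph{Step 1: formulas give instances.}
Consider $d$ monotone formulas over weighted Boolean variables. Suppose that each has at most $s$ leaves and uses each variable of positive weight at most $g$ times. Make $g$ copies of each such variable and $s$ copies of each variable of weight zero, and use distinct copies at the leaves of each formula. Series composition for AND and parallel composition for OR turn the formulas into digraphs $H_i$ on these copies. Lemma~\ref{lem.gadget} gives an instance with $\gamma\le s$. Its optimum is between $1$ and $g$ times the least weight of a set of variables satisfying all the formulas.

\emph{Step 2: one level.}
Take an instance of the constraint satisfaction problem, of size $n$. A \emph{literal} is a pair consisting of a variable $u$ and a value, and $\Lambda$ is the set of literals. A \emph{term} of a constraint is the set of $h$ literals in one of its satisfying assignments. A uniformly random assignment shows that a no-instance has at most $R^{1+\beta}$ terms per constraint on average. We answer yes if this bound fails. Otherwise delete all terms of the constraints with more than $R^{1+2\beta}$ terms. These constraints form a fraction of at most $R^{-\beta}$.

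A literal is \emph{heavy} in a constraint if it lies in more than $R^{4\beta}$ of its terms. In one constraint, each variable has at most $R^{1-2\beta}$ heavy literals. A literal of $u$ is \emph{free} if it is heavy in at least an $R^{-\beta}$ fraction of the constraints containing $u$. So $u$ has at most $R^{1-\beta}$ free literals. Free literals get weight zero. The weight of any other literal of $u$ is $1/h$ times the fraction of constraints containing $u$.

Choose a constraint uniformly, and delete its terms that contain a heavy non-free literal. Let $\phi$ be the OR of the remaining terms, each read as an AND of its literals. Then $\phi$ has at most $hR^{1+2\beta}$ leaves and uses each literal of positive weight at most $R^{4\beta}$ times.

For a yes-instance, let $S^*$ be the set of literals of a good assignment. It has weight at most $1$. It contains a term of $\phi$ with probability at least $0.99-R^{-\beta}-hR^{-\beta}\geq0.9$.

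For a no-instance, let $S\subseteq\Lambda$ have weight at most $\Delta$. Call $u$ \emph{rich} if $S$ contains more than $R^{1-\beta}$ of its non-free literals. At most an $hR^{-\beta}$ fraction of the constraints contain a rich variable. Every other variable has at most $2R^{1-\beta}$ literals in $S$. Assign it one of them at random, if there is one. Comparing with the value of the instance shows that the constraints with no rich variable and with a term inside $S$ form a fraction of at most
\[
 (2R^{1-\beta})^hR^{-(h-1-\beta)}\le2^h/R .
\]
Hence $S$ satisfies $\phi$ with probability at most $0.1$.

\emph{Step 3: composition.}
We define distributions $\Dfam_m$ of formulas over $\Lambda^m$, where the weight of a tuple is the product of the weights of its entries. The formula of $\Dfam_0$ is a single variable of weight $1$. For $m\geq1$, draw $\phi$ and replace each leaf $z$ by an independent sample of $\Dfam_{m-1}$ on the variables $\{z\}\times\Lambda^{m-1}$. Call the result a \emph{block}. A sample of $\Dfam_m$ is the majority of $\Theta(\log R)$ independent blocks, where the number is chosen to reduce error $0.2$ to $R^{-2}$.

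Majority has monotone formulas of polynomial size~\cite{Valiant}, so here it has one with at most $R^\beta$ leaves. Hence a sample of $\Dfam_m$ has at most $R^{(1+4\beta)m}$ leaves and uses each variable of positive weight at most $R^{5\beta m}$ times.

We claim that, except with probability $R^{-2}$, the sample is satisfied by $(S^*)^m$ in the yes case, and is not satisfied by any one fixed set $S$ of weight less than $\Delta^m$ in the no case. This is clear for $m=0$. In the yes case, by induction a block is false with probability at most $0.1+hR^{-2}\le0.2$. In the no case, consider the literals $z$ whose section $\{z':(z,z')\in S\}$ has weight at least $\Delta^{m-1}$. They have total weight less than $\Delta$. By Step 2 and induction, a block is true with probability at most $0.1+hR^{1+2\beta}R^{-2}\le0.2$. Taking the majority proves the claim.

\emph{Step 4: the instance.}
Put $a=\lceil m\log|\Lambda|\rceil+3$. Draw $d=4^a$ independent formulas, each an OR of $a$ independent samples of $\Dfam_m$. In the yes case, $(S^*)^m$ satisfies all of them except with probability $4^aR^{-2a}\le1/8$. In the no case, a fixed set of weight less than $\Delta^m$ falsifies each formula with probability at least $2^{-a}$. So some such set satisfies all of them with probability at most $2^{|\Lambda|^m}e^{-2^a}\le1/8$.

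Step 1 now gives an instance with $\gamma\le aR^{(1+4\beta)m}$. With probability at least $7/8$, its optimum is at most $aR^{5\beta m}$ in the yes case and at least $R^{(1-2\beta)m}$ in the no case. The gap is $R^{(1-7\beta)m}/a$, whereas
\[
 (\gamma')^{1-\zeta}\log^Cd\le a(2a)^CR^{(1-8\beta)m}.
\]
Since $a=O(m\log n)$, a suitable $m=\Theta(\log\log n)$ makes the gap exceed every constant multiple of this bound for large $n$. The instance has size $n^{O(\log\log n)}$.
\end{proof}

\section{Conclusion}\label{sec.conclusion}

We have determined the integrality gap of prize-collecting biset covering up to a constant factor, and shown that the exponent of $\gamma$ in our approximation factor is optimal under a standard complexity assumption. Sharing one sample among all phases also removes the extra factor of $k$ from the bounds for element- and node-connectivity.

Our hardness result leaves room for a further saving of $\gamma^{o(1)}$ by methods that do not treat the pairs separately. For the element-connectivity PCNAP, we do not know whether the product $k\log|V|$ can be replaced by a sum, or whether Theorem~\ref{thm.pcnap} can be derandomized for unbounded $k$. We have not improved the factor of~\cite{Fukunaga} for edge-connectivity, and we have not treated its subset version, where the penalties are on terminals.

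\end{document}
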